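\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Sch}{{\bf Sch}}
\newcommand{\Log}{{\bf Log}}
\newcommand{\LogSch}{{\bf LogSch}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ov}{\overline}
\newcommand{\gp}{{\rm gp}}
\newcommand{\str}{{\rm str}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

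\title{Minimal objects and a logarithmic Artin criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Gillam's Descent Lemma, a groupoid fibration over log schemes comes from a groupoid fibration over schemes with a log structure iff it has enough minimal objects and minimality is compatible with strict morphisms. We show that for a Zariski stack the first condition implies the second. We then give necessary and sufficient conditions for representability by an algebraic stack with fine log structure. Beyond algebraicity in the ordinary sense, they involve only algebraically closed fields and principal ideal domains, and they do not mention minimal objects. The main point is a rigidity theorem: ordinary algebraicity forces the deformations of an object to be independent of its log structure.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

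We use the language of fibered categories and of log geometry \cite{KK} freely; conventions are collected in \S\ref{section:definitions}. The results are stated here and proved in \S\ref{section:proofs}.

Fix a scheme $B$. Let $\Sch$ be the category of $B$-schemes, and let $\LogSch$ be the category of integral, or fine, or fs log schemes over $B$. Let $F : \Z \to \LogSch$ be a groupoid fibration, and write $\M_z$ for the log structure of $Fz$. A groupoid fibration $\X \to \Sch$ with log structure $\M$ \emph{represents} $\Z$ if $\Z$ is equivalent to the fibration of morphisms from log schemes to $(\X,\M)$.

\medskip
\noindent {\bf Definition.} For a scheme $T$, let $\Z[T]$ be the \emph{opposite} of the fiber of $\Z \to \Sch$ over $T$. Thus an arrow $x \to z$ of $\Z[T]$ is a map of log structures $f : \M_x \to \M_z$ together with an isomorphism $f_*x \cong z$, where $f_*x$ is the pullback of $x$ along $(T,\M_z) \to (T,\M_x)$. We call such an arrow a \emph{model} of $z$. Models form a category $\Mod(z) := \Z[T]/z$. A \emph{refinement} of a model is a model mapping to it. An object $x$ is \emph{minimal} iff every arrow $x \to z$ is initial in $\Mod(z)$.
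\medskip

This is the notion of minimality introduced in \cite{G}, with the arrows reversed. The Descent Lemma of \cite{G} says that $\Z$ is represented by some $(\X,\M)$ iff the following hold:
\begin{enumerate}[label=B\arabic*., ref=B\arabic*]
\item \label{B1} Every object has a minimal model.
\item \label{B2} If $i : w \to z$ is a morphism of $\Z$ and $z$ is minimal, then $w$ is minimal iff $Fi$ is strict.
\end{enumerate}
In that case $\X$ is the category $\Z^m$ of minimal objects. In general \eqref{B2} cannot be omitted (\S\ref{section:sharp}). Our first result is that it can be omitted for stacks, with no finiteness or algebraicity assumption.

\begin{thm} \label{thm:descent}
Suppose $\Z$ is a stack for the strict Zariski topology. Then \eqref{B1} implies \eqref{B2}. Hence $\Z$ is represented by a groupoid fibration with log structure iff every object has a minimal model.
\end{thm}

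For the remaining results, $\LogSch$ consists of the fine or of the fs log schemes. Let $\Z^{\str} \subseteq \Z$ have the same objects as $\Z$, and those morphisms $i$ for which $Fi$ is strict. This is a groupoid fibration over $\Sch$. Given $z \in \Z[T]$ and a map of log structures $f : \M \to \M_z$, let $D(f,z)$ be the fibration over $T$-schemes whose objects over $g : T' \to T$ are the objects $x$ of $\Z$ over $(T',g^*\M)$ equipped with an isomorphism $f_*x \cong g^*z$.

\begin{thm}[Rigidity] \label{thm:rigidity}
If $\Z^{\str}$ is an algebraic stack, then every $D(f,z)$ is an algebraic stack, formally \'etale over $T$. It is \'etale over $T$ if $\Z^{\str}$ is locally of finite presentation over $B$.
\end{thm}

In other words, once $f$ has been extended over an infinitesimal thickening, $x$ and $f_*x$ have the same deformations. Note that the hypothesis says nothing about non-strict morphisms. This leads to our main result.

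\begin{thm}[Logarithmic Artin Criterion] \label{thm:artin}
Suppose $B$ is locally noetherian. Then $\Z$ is represented by an algebraic stack locally of finite presentation over $B$, with a fine (resp.\ fs) log structure, iff the following hold:
\begin{enumerate}[label={\rm A\arabic*.}, ref=A\arabic*]
\item \label{A1} $\Z^{\str}$ is an algebraic stack locally of finite presentation over $B$.
\item \label{A2} For an object over an algebraically closed field, any countable family of models has a common refinement, and any two parallel morphisms of models agree on some refinement of their source.
\item \label{A3} For an object over a principal ideal domain, any two models have a common refinement.
\end{enumerate}
Condition \eqref{A2} is equivalent to \eqref{B1} over algebraically closed fields. In the presence of \eqref{A1} and \eqref{A2}, condition \eqref{A3} is equivalent to each of:
\begin{enumerate}[label={\rm A\arabic*.}, ref=A\arabic*, start=4]
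\item \label{A4} If an object over a discrete valuation ring has minimal geometric closed fiber, then it has minimal geometric generic fiber.
\item \label{A5} For $z \in \Z[T]$, the points of $T$ at which the geometric fiber of $z$ is minimal form an open set.
\end{enumerate}
For arbitrary $B$, representability as above is equivalent to \eqref{A1}, \eqref{A2}, \eqref{A5}.
\end{thm}

Condition \eqref{A1} is the subject of the classical Artin criterion. For excellent $B$ it amounts, by \cite[Theorem A]{H}, to \'etale descent, limit preservation, homogeneity, effectivity, and coherence of automorphisms, deformations and obstructions, all for strict morphisms only. So Theorem~\ref{thm:artin} says exactly what has to be added to Artin's axioms in log geometry. We show in \S\ref{section:sharp} that ``countable'' cannot be weakened to ``finite'' in \eqref{A2}, and that local rings cannot replace principal ideal domains in \eqref{A3}. In \S\ref{section:affine} we give a class of moduli problems for which representability is automatic.

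Gillam \cite[\S 1]{G} proposed a logarithmic Artin criterion as a sequel to the Descent Lemma. Shentu \cite{S}, extending a theorem of Olsson, derives \eqref{B1} and \eqref{B2} for stacks which are assumed to have a representable diagonal and a strict smooth cover by a log scheme. The closest precedent for Theorem~\ref{thm:artin} is the method of Gross and Siebert \cite{GS} and Wise \cite{W} for moduli of log maps: prove \eqref{A1}, then find the minimal objects as an open substack of $\Z^{\str}$. Wise obtains openness in general from Gillam's conditions \cite[Appendix B]{W}, but those conditions, namely existence of minimal objects and their stability under pullback, are then to be checked over arbitrary schemes. Theorem~\ref{thm:descent} removes the second check, and Theorem~\ref{thm:artin} reduces the first to principal ideal domains.

\section{Proofs} \label{section:proofs}

After some preliminaries, we construct in \S\ref{section:interpolation} a log structure which interpolates between the source and the target of a given map of log structures. All three theorems rest on this construction.

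\subsection{Definitions} \label{section:definitions}
Log structures live on the \'etale site and are always of the kind specified by $\LogSch$. A geometric point is the spectrum of an algebraically closed field. Algebraic stacks are as in \cite{SP}, with no separation hypotheses. For $g : T' \to T$ and $z \in \Z[T]$, we write $g^*z$ or $z_{T'}$ for the strict pullback. We use the following standard facts (see \cite[\S\S 1--2]{KK}).
\begin{enumerate}[label=F\arabic*., ref=F\arabic*]
\item \label{F1} For a map $\M \to \N$ of integral log structures, $\M = \ov{\M} \times_{\ov{\N}} \N$. In particular, an arrow of $\Z[T]$ is invertible iff it is bijective on stalks of characteristics.
\item \label{F2} If $\M$ is fine, a map of stalks $\M_t \to \N_t$ over $\OO_{T,t}$ extends to a map of log structures on an \'etale neighborhood of $t$. Two extensions agree on a smaller neighborhood.
\item \label{F3} A map of fine log structures has, \'etale locally, a chart $f : P \to Q$ with $P,Q$ fine. In the fs case one can take $P,Q$ sharp and fs, so that $Q^{\gp}$ is torsion free.
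\item \label{F4} After a finite extension of the field $K$, a map of fine log structures on $\Spec K$ is \emph{split}: it has the form $\Id \oplus f : \OO^* \oplus P \to \OO^* \oplus Q$, with $P,Q$ sharp and $f^{-1}(0)=0$.
\end{enumerate}
We also use Olsson's theorem \cite[Theorem 1.1]{O}: for a fine log scheme $(T,\M)$, the stack of fine log schemes over $(T,\M)$ and strict morphisms is algebraic and locally of finite presentation over $T$. The fs objects form an open substack. In particular, in the fine and fs cases, $\Log := \LogSch^{\str}$ is algebraic and locally of finite presentation over $B$.

\subsection{Minimal objects} \label{section:minimal}

\begin{lem} \label{lem:initial}
Condition \eqref{B1} holds for the objects of $\Z[T]$ iff each $\Mod(z)$, $z \in \Z[T]$, has an initial object $\mu z \to z$. In that case $z$ is minimal iff $\mu z \to z$ is invertible, iff it has a section. If \eqref{B1} holds for all $T$, and strict pullbacks of minimal objects are minimal, then \eqref{B2} holds.
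\end{lem}

\begin{proof}
A minimal model is initial by definition. Suppose initial models exist. For an arrow $x \to z$ we have $\Mod(x) = \Mod(z)/x$, so $\mu x = \mu z$. It follows that $x$ is minimal iff $\mu x \to x$ is invertible, and that $\mu z$ is minimal. A section of $\mu z \to z$ is an inverse, because an initial object has only one endomorphism.

Finally, a morphism $i : w \to z$ of $\Z$ lying over a map of schemes $g$ amounts to a model $g^*z \to w$. If $g^*z$ is minimal, then this model is $\mu w$. So $w$ is minimal iff $g^*z \to w$ is invertible, iff $Fi$ is strict.
\end{proof}

Under \eqref{B1}, for $g : T' \to T$ and $y \in \Z[T]$ there is a unique morphism
$$ \gamma_g : \mu(g^*y) \to g^*\mu y $$
of models of $g^*y$. By uniqueness, $\gamma_{gh} = h^*\gamma_g \circ \gamma_h$, where $\gamma_h$ is formed for $g^*y$.

\subsection{Interpolation} \label{section:interpolation}
Here we are in the fine or the fs case. Let $f : P \to Q$ be a map of fine monoids; in the fs case, assume $P,Q$ are sharp and fs. Choose finite generating sets $G_P$, $G_Q$ containing $0$, with $f(G_P) \subseteq G_Q$. Let $e_1,\dots,e_d$ be the basis of $\NN^d$, and let
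$$ R_d(f) \subseteq P \oplus Q \oplus \NN^d $$
be the submonoid generated by the elements
$$ (p,f(p),0), \quad (p,0,e_i), \quad (0,q,e_i) \qquad (p \in G_P,\ q \in G_Q,\ 1 \leq i \leq d). $$
In the fs case we replace $R_d(f)$ by its saturation, which is still finitely generated and contained in $P \oplus Q \oplus \NN^d$. We embed $P$ in $R_d(f)$ by $p \mapsto (p,f(p),0)$.

Given a scheme $V$, a homomorphism $\beta : Q \to \Gamma(V,\OO_V)$ and functions $t_1,\dots,t_d$ on $V$, we make $Q \oplus \NN^d$ and $R_d(f)$ into prelog structures by sending $(q,j)$ and $(p,q,j)$ to $\beta(q) t_1^{j_1} \cdots t_d^{j_d}$.

\begin{lem} \label{lem:interpolation}
\begin{enumerate}
\item \label{levelzero} The elements of $R_d(f)$ with $j=0$ are exactly those of $P$.
\item \label{generic} Wherever some $t_i$ is invertible, the projection $R_d(f) \to Q \oplus \NN^d$ induces an isomorphism of associated log structures.
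\end{enumerate}
\end{lem}

\begin{proof}
The first statement is clear before saturation, and it survives saturation since $Q^{\gp}$ is then torsion free. Suppose $t_1$ is invertible. The elements $(p,0,e_1)$, $p \in G_P$, map to units, so inverting them does not change the associated log structure. The resulting monoid is $P^{\gp} \oplus Q \oplus \ZZ \oplus \NN^{d-1}$, and its first summand is a group mapping to $1 \in \OO_V$.
\end{proof}

\begin{lem} \label{lem:fork}
Let $x_0 \to x$ be an arrow over a field $K$ whose map of log structures is split, and let $L := \Spec K[t]$. There are a model $(x_0)_L \to w$ in $\Z[L]$ and factorizations $(x_0)_L \to w_i \to w$ of it, $i=1,2$, with the following properties.
\begin{enumerate}
\item Over $L \setminus \{0\}$, the arrows $w_i \to w$ are invertible, and $(x_0)_L \to w$ is identified with the pullback of $x_0 \to x$.
\item \label{retract} Let $r$ be a common refinement of $w_1,w_2$, defined over an open neighborhood of $0$ or over $\Spec \OO_{L,0}$. On an \'etale neighborhood of a geometric point $o$ over $0$, there is a map of log structures $c : \M_r \to \M_{(x_0)_L}$ over $\M_w$. For any morphism $b : (x_0)_L \to r$ of models of $w$ defined near $o$, we have $cb = \Id$ on log structures near $o$.
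\end{enumerate}
\end{lem}

\begin{proof}
Let $f : P \to Q$ be the map of characteristics. Let $\beta$ send all nonzero elements of $Q$ to $0$, and take every $t_i$ equal to $t$. The two coordinate inclusions $\NN \to \NN^2$ give two factorizations $P \subseteq R_1(f) \subseteq R_2(f)$. Define $w_1,w_2,w$ by pushing $(x_0)_L$ forward to the associated log structures. The first property follows from Lemma~\ref{lem:interpolation}\eqref{generic}.

By Lemma~\ref{lem:interpolation}\eqref{levelzero} and $f^{-1}(0)=0$, no nonzero element of $R_2(f)$ maps to a unit at $o$. Hence $\M_{w,o} = \OO_o^* \oplus R_2(f)$. The stalks of $\M_{w_1}$ and $\M_{w_2}$ are submonoids of this monoid. By Lemma~\ref{lem:interpolation}\eqref{levelzero} again, their intersection is $\OO_o^* \oplus P$, the stalk of $\M_{(x_0)_L}$. Thus $\M_{r,o} \to \M_{w,o}$ factors through $\OO_o^* \oplus P$. This defines $c$ at $o$, and $cb = \Id$ at $o$ because $\OO_o^* \oplus P \to \M_{w,o}$ is injective. Now apply \eqref{F2}.
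\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}
Assume \eqref{B1}. Let $z \in \Z[S]$ be minimal, and let $s : \Spec k \to S$ be a geometric point. Put $x := s^*z$ and $x_0 := \mu x$, and let $f : P \to Q$ be the map of characteristics of $x_0 \to x$. We will show that $f$ is bijective. Below, ``almost all'' means ``all but finitely many.''

\medskip
\noindent {\bf Step 1.} We attach the line $L = \Spec k[t]$ to $S$ at $t=1$. The morphism $s$ is affine, so we may set
$$ W := \Spec_S \big( \OO_S \times_{s_*k} s_*k[t] \big), $$
where $k[t] \to k$ is evaluation at $1$. The projection $\pi : W \to S$ has a closed section $\sigma$, and there is an $S$-morphism $\lambda : L \to W$ with $\lambda(1) = \sigma s$. Inverting the function $(0,t-1)$ shows that $\lambda$ identifies $L \setminus \{1\}$ with $W \setminus \sigma(S)$. For $u \in k \setminus \{1\}$, evaluation at $u$ maps $\pi_*\OO_W$ onto $s_*k$, so $\lambda(u)$ is closed in $W$.

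\medskip
\noindent {\bf Step 2.} We construct $w \in \Z[W]$, equal to $\pi^*z$ away from $\lambda(0)$, and an arrow $(x_0)_L \to \lambda^*w$, equal to the pullback of $x_0 \to x$ away from $0$. Writing $r := \mu w$ and $\HH := \ov{\M}_{\lambda^*r}$, they will satisfy:
\begin{enumerate}[label=(\roman*)]
\item For almost all $u \in k$, the image of $\HH_u \to Q$ lies in $f(P)$.
\item If $b : (x_0)_L \to \lambda^*r$ is a morphism of models of $\lambda^*w$, then $b_u : P \to \HH_u$ is injective for almost all $u \in k$.
\end{enumerate}

In the fine and fs cases, use Zariski descent to glue $\pi^*z$ on $W \setminus \{\lambda(0)\}$ to each of the objects $w_1,w_2,w$ of Lemma~\ref{lem:fork} on $L \setminus \{1\}$. This gives an object $w$ over $W$ with two models, both refined by $r$. The pullback $\lambda^*w$ is the object of Lemma~\ref{lem:fork}. Statements (i) and (ii) follow from Lemma~\ref{lem:fork}\eqref{retract}, since the image of an \'etale neighborhood of $0$ contains almost all $u$.

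In the integral case, take $w := \pi^*z$. Let $\M \to \N$ be the map of log structures of $(x_0)_L \to x_L$. For a $k$-point $u \neq 1$ of $L$, this map factors through the integral log structure $\N \times_{u_*Q} u_*P$, which agrees with $\N$ away from $u$ and has the same stalk as $\M$ at $u$. Push $(x_0)_L$ forward to this log structure, and glue the result on $L \setminus \{1\}$ to $w$ on $W \setminus \{\lambda(u)\}$. We get a model of $w$ whose fiber at $u$ is $x_0$. As $r$ refines it, there is a morphism $u^*\lambda^*r \to x_0$ of models of $x$. This gives (i). It also gives (ii), since the only endomorphism of the initial model $x_0$ is the identity.

\medskip
\noindent {\bf Step 3.} We show that $f$ is surjective. Since $z$ is minimal, $\sigma^*r \to z$ has a section, so every $q \in Q$ lifts to $\HH_1$. The lift extends to a section of $\HH$, on an \'etale neighborhood of $1$, which maps to the constant section $q$. By (i), $q \in f(P)$.

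The data $(S,z,s)$ were arbitrary. Taking $z = \mu y$, we conclude that for every object $y$ and every geometric point $s$, the map $\gamma_s$ is surjective on characteristics. Since $\gamma_{gs} = s^*\gamma_g \circ \gamma_s$, \emph{every} $\gamma_g$ is surjective on stalks of characteristics. Consequently:
\begin{equation} \label{star}
\text{if $g^*y$ is minimal, then $g^*\mu y \to g^*y$ is invertible.}
\end{equation}
Indeed, $\gamma_g$ is then a section of this arrow, so it is injective as well as surjective on stalks of characteristics.

\medskip
\noindent {\bf Step 4.} We show that $f$ is injective. By \eqref{star} for $w$ and $\sigma$, the map $\HH_1 \to Q$ is bijective. By \eqref{star} for $(x_0)_L$ and the $k$-points of $L$, the arrow $\mu((x_0)_L) \to (x_0)_L$ is bijective on characteristics at all closed points. Closed points detect isomorphisms of \'etale sheaves on $L$, so $(x_0)_L$ is minimal. Hence there is a morphism $b$ as in (ii), and $b_1$ is identified with $f$. If $f(p)=f(p')$, then the sections $b(p),b(p')$ of $\HH$ agree at $1$, hence at almost all $u$. By (ii), $p=p'$.

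\medskip
We have shown that $\gamma_s$ is invertible for every object and every geometric point $s$. The formula $\gamma_{gs} = s^*\gamma_g \circ \gamma_s$ and \eqref{F1} show that every $\gamma_g$ is invertible. So strict pullback preserves minimality, and \eqref{B2} holds by Lemma~\ref{lem:initial}. The last assertion of the theorem follows from the Descent Lemma. \qed

\subsection{Proof of Theorem~\ref{thm:rigidity}} \label{section:rigidity}
We first note that when infinitesimal liftings are unique, their existence is a closed condition.

\begin{lem} \label{lem:closed}
Let $\Y$ be an algebraic stack over a ring $A$, with formally \'etale diagonal. Let $I \subseteq A$ be a square zero ideal and $y \in \Y(A/I)$. There is an ideal $J \subseteq I$ such that, for every $A$-algebra $C$, the object $y_{C/IC}$ lifts to $\Y(C)$ iff $JC=0$.
\end{lem}

\begin{proof}
Liftings are unique up to unique isomorphism, so the assertion is \'etale local on $\Spec A$. The diagonal is unramified, so $\Y$ has an \'etale atlas \cite[Tag 06N3]{SP}. We may therefore assume that $y$ factors through an \'etale map $\Spec A' \to \Y$, and the problem becomes that of lifting an $A$-algebra map $A' \to A/I$. Uniqueness of liftings gives $\Omega_{A'/A}=0$.

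Let $K$ be the kernel of $A' \to A/I$. Then $K/(K^2+IA') \cong \Omega_{A'/A} \otimes_{A'} A/I = 0$. Since $A' = A+K$ and $IK \subseteq K^2$, it follows that $A \to A'/K^2$ is surjective. Let $J \subseteq I$ be its kernel. A lifting $A' \to C$ takes $K$ into $IC$, so it kills $K^2$, and $JC=0$. Conversely, if $JC=0$, then $A' \to A/J \to C$ is a lifting.
\end{proof}

\noindent {\bf Definition.} A \emph{pair} $\bT = (T,\M \to \N)$ is a scheme with a map of log structures. A morphism $\bT' \to \bT$ is a map $g : T' \to T$ with compatible maps $g^*\M \to \M'$ and $g^*\N \to \N'$. It is \emph{strict} iff both are isomorphisms. A groupoid fibration $E$ on the category of pairs over a fixed pair is \emph{admissible} iff:
\begin{enumerate}[label=E\arabic*., ref=E\arabic*]
\item \label{E1} For each $\bT$, the restriction $E_{\bT}$ of $E$ to pairs strict over $\bT$ is an algebraic stack over $T$.
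\item \label{E2} The groupoid $E(\bT)$ is equivalent to a point whenever $\M \to \N$ is invertible.
\end{enumerate}

\begin{prop} \label{prop:admissible}
If $E$ is admissible, then every $E_{\bT} \to T$ is formally \'etale.
\end{prop}

\begin{proof}
For $e,e' \in E(\bT)$, the presheaf $\Isom(e,e')$ on pairs over $\bT$ is again admissible. This operation takes fibrations to presheaves, presheaves to subobjects of the final presheaf, and these to the final presheaf, for which the assertion is trivial. By induction, we may assume that every $E_{\bT} \to T$ has formally \'etale diagonal.

It remains to prove that liftings exist. Let $T = \Spec A$, let $I \subseteq A$ have square zero, and let $e \in E_{\bT}(A/I)$. Since liftings are unique we may work \'etale locally, so assume that $\M \to \N$ has a chart $f : P \to Q$ as in \eqref{F3}, with structure map $\beta : Q \to A$.

Call a pair $\bV$ over $\bT$ \emph{good} iff the pullback of $e$ to the strict closed subpair defined by $I\OO_V$ extends to $\bV$. We must show that $\bT$ is good. Any pair which maps over $\bT$ to a good pair is good, whether or not the map is strict. By \eqref{E2}, a pair whose map of log structures is invertible is good. For affine $V$, Lemma~\ref{lem:closed} gives an ideal $J(\bV)$ such that an affine pair strict over $\bV$ is good iff $J(\bV)$ vanishes on it.

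For $n \geq 1$, let $\bV_n$ be the pair on $\Spec A[t]$ associated with
$$ R_1(f) \to R_1(\Id_Q), \qquad (p,q,j) \mapsto (f(p),q,j), $$
where the prelog structures are those of \S\ref{section:interpolation} with $t_1 = t^n$. It lies over $\bT$ by means of $P \subseteq R_1(f)$ and $Q \subseteq R_1(\Id_Q)$. By Lemma~\ref{lem:interpolation}\eqref{generic}, its map of log structures is invertible over $A[t,t^{-1}]$, so $J(\bV_n)$ vanishes there. As $A[t] \to A[t,t^{-1}]$ is injective, $\bV_n$ is good.

Let $\bC$ be the pair on $\Spec A[t]$ associated with $f \oplus \Id : P \oplus \NN \to Q \oplus \NN$, where $(q,j) \mapsto \beta(q)t^j$. It lies over $\bT$ in the evident way. Let $\bC_n \subseteq \bC$ be the strict closed subpair $t^n=0$. Consider the homomorphisms
$$ R_1(f) \to P \oplus \NN, \qquad R_1(\Id_Q) \to Q \oplus \NN, $$
both given by $(a,q,j) \mapsto (a,nj)$. They are compatible with each other and with the maps from $P$ and $Q$. They also respect the structure maps to $A[t]/(t^n)$: for $j>0$ both sides vanish, and for $j=0$ this is Lemma~\ref{lem:interpolation}\eqref{levelzero}. So they define a morphism $\bC_n \to \bV_n$ over $\bT$, and $\bC_n$ is good. Therefore
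$$ J(\bC) \subseteq \bigcap_n t^nA[t] = 0, $$
and $\bC$ is good. The restriction of $\bC$ to $t=1$ is $\bT$.
\end{proof}

\noindent \emph{Proof of Theorem~\ref{thm:rigidity}.} For a pair $\bV = (V, h : \M' \to \N')$ over $(T,\M \to \M_z)$, let $z'$ be the pullback of $z$ to the log scheme $(V,\N')$, and put $E(\bV) := D(h,z')(V)$. This is functorial for all morphisms of pairs, and \eqref{E2} is clear. The restriction of $\Z$ to log schemes strict over $(V,\M')$ is the algebraic stack $\Z_{\M'} := \Z^{\str} \times_{\Log} V$, and likewise for $\N'$. Thus
$$ E_{\bV} = D(h,z') = \Z_{\M'} \times_{\Z_{\N'},\,z'} V $$
is algebraic, and Proposition~\ref{prop:admissible} applies. If $\Z^{\str}$ is locally of finite presentation over $B$, then it is so over $\Log$. Hence $\Z_{\M'}$, $\Z_{\N'}$ and $E_{\bV}$ are locally of finite presentation over $V$. \qed

\subsection{Models at a point} \label{section:points}
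The next argument is a countable variant of the familiar proofs of Grothendieck's pro-representability criterion and Freyd's initial object theorem.

\begin{lem} \label{lem:countable}
Condition \eqref{A2} holds iff every object over an algebraically closed field has a minimal model.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:initial}, the second condition says that initial models exist, and this implies \eqref{A2}. Conversely, assume \eqref{A2} and fix $z$.

Define the \emph{image} of a morphism of models $m' \to m$ to be the image of $\ov{\M}_{m'} \to \ov{\M}_m$; in the fs case, saturate it in the group that it generates. Call the morphism \emph{full} iff its image is $\ov{\M}_m$. A full morphism is surjective on $\M^{\gp}$, so it is an epimorphism of log structures. Since all morphisms of $\Z$ are cartesian, it is an epimorphism of models. Call $m$ \emph{reduced} iff every morphism to $m$ is full.

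Every model $m$ has a reduced refinement. Indeed, $\ov{\M}_m$ has only countably many finitely generated submonoids, so \eqref{A2} for the object $m$ gives a morphism $m' \to m$ whose image $H$ is contained in all other images. The pushforward of $m'$ to the preimage of $H$ in $\M_m$ is reduced.

There are only countably many fine monoids up to isomorphism. We claim that one of them, $P$, is such that every model has a reduced refinement with characteristic $P$. If not, choose a counterexample $m_P$ for each $P$; a reduced common refinement of all the $m_P$ gives a contradiction.

Let $m$ be reduced with characteristic $P$, and let $m'$ be any model. Choose a common refinement $m''$ with characteristic $P$. The full morphism $m'' \to m$ induces a surjective, hence bijective, endomorphism of $P^{\gp}$. So it is injective on characteristics, and in the fs case its set-theoretic image is already saturated. It is therefore invertible, and $m$ maps to $m'$. Two morphisms $m \to m'$ agree after composition with some morphism to $m$. That morphism is an epimorphism, so they are equal.
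\end{proof}

\begin{prop} \label{prop:germs}
Assume \eqref{A1}. For $z \in \Z[T]$ and a geometric point $t$ of $T$, the functor
$$ \varinjlim \Mod(z_U) \to \Mod(t^*z) $$
is an equivalence, where $U$ runs over the \'etale neighborhoods of $t$.
\end{prop}

\begin{proof}
Put $\N := \M_z$ and $Q := \ov{\N}_t$. We first prove the corresponding statement for the categories of log structures over $\N$. By \eqref{F1}, a log structure over $t^*\N$ is the same as a sharp fine (resp.\ fs) monoid $P$ with a map $P \to Q$ under which only $0$ maps to $0$. Full faithfulness follows from \eqref{F1} and \eqref{F2}. Given $P \to Q$, choose a finitely generated subgroup of $(P \times_Q \N_t)^{\gp}$ mapping onto $P^{\gp}$, and let $P'$ be the preimage of $P$ in it. Then $P'$ is fine (resp.\ fs), and $P' \to \N_t$ extends to a neighborhood. The associated log structure has characteristic $P$ at $t$. This proves essential surjectivity.

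Now fix $f : \M \to \N$ near $t$. By Theorem~\ref{thm:rigidity}, the stack $D := D(f,z)$ has an atlas \'etale over $T$, and its spaces of isomorphisms are \'etale. Hence $\varinjlim D(U) \to D(t)$ is an equivalence. A model is a map $f$ with an object of $D(f,z)$. A morphism of models is a map of log structures over $\N$ with an isomorphism in the stack $D$ of its target. The proposition follows.
\end{proof}

Taking $T$ to be a geometric point, we see that $\Mod(z)$ is unchanged by an extension of algebraically closed fields. So, under \eqref{A1} and \eqref{A2}, the set $T^m \subseteq T$ of points at which the geometric fiber of $z$ is minimal is well defined, and its formation commutes with base change.

\subsection{Proof of Theorem~\ref{thm:artin}}
Suppose $\Z$ is represented by $(\X,\M)$ as in the theorem. By Olsson's theorem, every base change of $\Z^{\str} \to \X$ to a scheme is algebraic and locally of finite presentation. This gives \eqref{A1}. The Descent Lemma gives \eqref{B1} and \eqref{B2}, hence \eqref{A2}, \eqref{A3} and \eqref{A4}. The set $T^m$ is the locus where the map of fine log structures $\M_{\mu z} \to \M_z$ is an isomorphism, and this locus is open.

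Now assume \eqref{A1} and \eqref{A2}. Then $\Z$ is a stack for the strict \'etale topology, and minimal models exist at geometric points by Lemma~\ref{lem:countable}. We prove the remaining implications in three steps. Only the second uses that $B$ is locally noetherian.

\medskip
\noindent {\bf Step 1.} We show that \eqref{A3} implies \eqref{A4}. Let $z$ be an object over a discrete valuation ring $V$, with minimal geometric closed fiber. We are free to replace the fraction field $K$ by a finite extension, and $V$ by a discrete valuation ring of the extension dominating it. By Proposition~\ref{prop:germs} and \eqref{F4}, we may thus assume that $x := z_K$ has a split model $x_0 \to x$ which becomes minimal over $\ov{K}$.

Let $\varpi$ be a uniformizer, and let $A$ be the semilocalization of $V[t]$ at the primes $(\varpi)$ and $(t)$. It is factorial of dimension one, hence a principal ideal domain. Its spectrum is the union of the open sets $\Spec V[t]_{(\varpi)}$ and $\Spec K[t]_{(t)}$, which meet in the generic point. Glue the pullback of $z$ on the first to the objects of Lemma~\ref{lem:fork} on the second. This gives an object $w$ over $A$ with two models $w_1,w_2$. Let $r$ be a common refinement. Let $\eta$ be a geometric generic point of $\Spec A$; it lifts to every \'etale neighborhood of either closed point.

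At $(\varpi)$ the geometric fiber of $w$ is minimal. By Proposition~\ref{prop:germs}, $r \to w$ has a section on an \'etale neighborhood. So $\eta^*r \to \eta^*w$ has a section.

At $(t)$ the geometric fiber of $(x_0)_L$ is minimal. So on an \'etale neighborhood there is a morphism of models $b : (x_0)_L \to r$. After shrinking, Lemma~\ref{lem:fork} gives a map of log structures $c$ over $\M_w$ with $cb=\Id$. Since $b$ is cartesian as a morphism of $\Z$, the map $c$ lifts uniquely to a retraction $\tilde{c} : r \to (x_0)_L$ of $b$. This is a morphism of models of $w$: the two arrows $r \to w$ in question agree on log structures and after composition with $b$, so they are equal.

Composing at $\eta$, we get a section of $\eta^*x_0 \to \eta^*w = \eta^*x$. By Lemma~\ref{lem:initial}, $\eta^*x$ is minimal.

\medskip
\noindent {\bf Step 2.} We show that \eqref{A4} implies \eqref{A5}. The argument follows the usual pattern of constructibility and generization, as for basic log maps in \cite{GS}. Each $T^m$ is the preimage of one subset of $|\Z^{\str}|$, whose openness can be tested on a smooth atlas. So we may assume $T$ is noetherian. Every specialization in $T$ is realized by a discrete valuation ring, so $T^m$ is stable under generization. By the standard criterion for openness in a noetherian space, it suffices to show that for $\eta \in T^m$, the set $T^m$ contains a nonempty open subset of $\ov{\{\eta\}}$.

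Let $Y \subseteq \ov{\{\eta\}}$ be a nonempty open subset on which the constructible sheaf $\ov{\M}_z$ is locally constant, and let $t$ be a geometric point of $Y$. By Proposition~\ref{prop:germs}, the minimal model of $t^*z$ extends to a model $m \to z_U$ on an \'etale neighborhood. Choose a geometric generization $\eta'$ of $t$ in $U$ lying over $\eta$. By \eqref{A4}, applied to $m$, the fiber of $m$ at $\eta'$ is minimal. So is that of $z$. Hence $\ov{\M}_{m,\eta'} \to \ov{\M}_{z,\eta'}$ is bijective.

For a fine log structure, the generization map on characteristics is the quotient by the face of elements which become units. This face is trivial for $z$, by the choice of $Y$. The face for $m$ is its preimage, so it is trivial too. Thus $\ov{\M}_{m,t} \to \ov{\M}_{z,t}$ is bijective, and $Y \subseteq T^m$.

\medskip
\noindent {\bf Step 3.} We show that \eqref{A5} implies representability. The models of $z \in \Z[T]$ form a stack of categories on the \'etale site of $T$. Suppose all geometric fibers of a model $m$ are minimal. For any model $m'$, the sheaf of morphisms $m \to m'$ has one-point stalks by Proposition~\ref{prop:germs}. So $m$ is initial, and remains so on every \'etale $T$-scheme.

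Such models exist \'etale locally: extend the minimal model at a geometric point by Proposition~\ref{prop:germs}, and shrink using \eqref{A5}. Being initial, they glue. Hence \eqref{B1} holds, and an object is minimal iff all its geometric fibers are. Lemma~\ref{lem:initial} now gives \eqref{B2}. By the Descent Lemma, $\Z$ is represented by $\Z^m$ with its natural log structure. By \eqref{A5}, $\Z^m$ is an open substack of $\Z^{\str}$. \qed

\section{Examples} \label{section:examples}

In this section $\LogSch$ consists of the fine or of the fs log schemes.

\subsection{Affine and proper conditions} \label{section:affine}
Adding data to a log moduli problem usually changes its minimal log structures. The method of \S\ref{section:rigidity} shows that this never happens when the data vary in an affine or proper family. In particular, it never happens when one imposes a finitely presented closed condition.

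\begin{prop}
Let $G : \Z \to \Y$ be a morphism of groupoid fibrations over $\LogSch$, where $\Y$ is represented by an algebraic stack with log structure. Suppose $\Z^{\str} \to \Y^{\str}$ is representable by algebraic spaces, of finite presentation, and either affine or proper. Then $\Z$ is represented by the algebraic stack $\Z^{\str} \times_{\Y^{\str}} \Y^m$, with the log structure pulled back from $\Y^m$.
\end{prop}

\begin{proof}
Fix an object $z$ and a model $y \to Gz$. As in the proof of Theorem~\ref{thm:rigidity}, the liftings of $y$ to a model of $z$ define an admissible presheaf $E$ on pairs. Each $E_{\bT}$ is the fiber, over a section, of a map between affine (resp.\ proper) $T$-spaces of finite presentation. So it is affine (resp.\ proper) over $T$, and \'etale by Proposition~\ref{prop:admissible}.

We claim that for any admissible presheaf with these properties, $E_{\bT} \to T$ is surjective. We may assume that $T = \Spec k$ is a geometric point, with split chart $f : P \to Q$. Let $\bV$ be the pair on $\Spec k[t_1,t_2]$ given by $R_2(f) \to R_2(\Id_Q)$. By Lemma~\ref{lem:interpolation}\eqref{generic}, $E_{\bV}$ has a section away from the origin. It therefore has a point over the origin: in the affine case the section extends, and in the proper case the image is closed. The formula $(a,q,j) \mapsto (a,j_1+j_2)$ maps the pair $\bC_1$ of \S\ref{section:rigidity} to the origin of $\bV$, over $\bT$. So $E_{\bC}$ has a point over $t=0$. Being \'etale, it has a point over some $t \in k^*$, where $\bC$ restricts to $\bT$. This proves the claim.

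The claim also applies to the presheaves $\Isom(e,e')$, which are given by open and closed immersions. Thus $E_{\bT} \to T$ is \'etale and bijective on geometric points, so it is an isomorphism. This means that $\Mod(z) \to \Mod(Gz)$ is an equivalence. Hence $\Z$ satisfies \eqref{B1} and \eqref{B2}, and $z$ is minimal iff $Gz$ is. Now apply the Descent Lemma.
\end{proof}

\subsection{Necessity of the hypotheses} \label{section:sharp}
Take $B = \Spec \ZZ$ and an algebraically closed field $k$. For a monoid $P$, put $\Aff_P := \Spec(P \to \ZZ[P])$. Let $Y := \Aff^1 \times \Aff_{\NN^2}$, where the first factor has trivial log structure. A point of $Y$ is a triple $(h,m_1,m_2)$ consisting of a function and two sections of the log structure. The subfunctor $Y' \subseteq Y$ defined by $\ov{m}_1 = \ov{m}_2$ is represented by $\Aff^1 \times \Aff_{\NN} \times \mathbb{G}_m$. Let $e$ be the generator of $\NN$, and let $z := (h,e,e)$, a point of $Y'$ over $\Spec(0 : \NN \to k[h])$.

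\medskip
\noindent {\bf Descent is needed in Theorem~\ref{thm:descent}.} Let $\Z \subseteq Y$ be the presheaf of triples such that $h=0$ globally or $\ov{m}_1 = \ov{m}_2$ globally. An object and its models have the same $h$. So the models in $\Z$ are those in $Y$ if $h=0$, and those in $Y'$ otherwise. Hence \eqref{B1} holds. The object $z$ is minimal, but the minimal model of its fiber at $h=0$ has characteristic $\NN^2$. So \eqref{B2} fails.

\medskip
\noindent {\bf Local rings do not suffice in \eqref{A3}.} Let $\Z \subseteq Y$ consist of the triples such that $\ov{m}_1 = \ov{m}_2$ at every point where $h$ vanishes. Then $\Z^{\str}$ is a union of two open substacks of $Y^{\str}$, so \eqref{A1} holds. Over a local ring, the models in $\Z$ are those in $Y$ if $h$ is a unit, and those in $Y'$ otherwise. So minimal models exist over \emph{every} local ring. However, the geometric fiber of $z$ is minimal at $h=0$ and nowhere else. So $\Z$ is not representable.

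\medskip
\noindent {\bf Finite families do not suffice in \eqref{A2}.} For $n \geq 2$, let $P_n \subseteq \ZZ^2$ be the fs monoid generated by $(1,0)$, $(0,1)$, $(n,-1)$. Then $\Aff_{P_n}$ is the subfunctor of $\Aff_{\NN^2}$ on which $n\ov{m}_1 - \ov{m}_2$ lies in the characteristic monoid. This condition is open, and it becomes weaker as $n$ grows. Let $\Z$ be the union of the $\Aff_{P_n}$ as a sheaf. Then \eqref{A1} holds. Over a quasi-compact scheme, each category of models is an increasing union of full subcategories with initial objects. So \eqref{A3} holds, and \eqref{A2} holds for finite families.

Consider the object $(e,e)$ over $\Spec(0 : \NN \to k)$. Its initial model in $\Aff_{P_n}$ has characteristic $P_n$. An initial model in $\Z$ would be one of these, and it would map to the next one. This would force $P_n \subseteq P_{n+1}$, whereas $(n,-1) \notin P_{n+1}$. So $\Z$ is not representable.

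\end{document}
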